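\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem*{lem}{Lemma}

\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\br{\boldsymbol{\rho}}
\newcommand\cF{\mathcal{F}}
\newcommand\cW{\mathcal{W}}
\newcommand\fu{\mathfrak{u}}

\title{Reduction and product formulas\\ for Macdonald polynomials of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For any reduced root system, we show that on each regular face of the Horn cone the structure constants of Macdonald polynomials reduce to those of a Levi subsystem. We deduce an explicit product for every Pieri coefficient between two regular weights whose classical multiplicity is stably one.
\end{abstract}

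\section{Introduction}

Macdonald~\cite{Ma2} attached to each reduced root system $R$ a basis $P_\la$ of Weyl group invariant Laurent polynomials, indexed by dominant weights and depending on two parameters $q,t$. For $t=q$ these polynomials are the irreducible characters of a semisimple group $G$. The coefficients of the decomposition
\[P_\mu\,P_\la=\sum_\nu C^\nu_{\la\mu}\,P_\nu\]
thus deform the tensor product multiplicities of $G$.

In type $A$ they are explicit products when $\mu$ is a row or a column~\cite{Ma1}. Stanley~\cite{St} conjectured, for Jack polynomials, that they factorize whenever the classical multiplicity is one. Special cases are treated in~\cite{N,MW,AM}.

Much less is known for other root systems. Van Diejen and Emsiz~\cite{DE} have an explicit formula when $\mu$ is a small weight. Yip~\cite{Y} has a general rule, which is a signed sum over alcove walks and does not reveal when a coefficient factorizes. Lassalle~\cite{L} computed the product of two one-row polynomials of type $C_n$, and found it fully factorized. He observed that this fails in general, and raised the problem of finding $C^\nu_{\la\mu}$ when $\nu-\la$ is interior to the convex hull of the orbit of $\mu$.

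We approach this problem through the Horn cone, which is generated by the triples of weights with nonzero classical multiplicity. The boundary of the convex hull accounts for only some of its faces. We prove two results, for all reduced root systems.

Firstly, on every regular face of the Horn cone, $C^\nu_{\la\mu}$ is an explicit product times a structure constant of a Levi subsystem, taken at shifted weights (Theorem 1). Macdonald's norm formula is the simplest instance. Another instance explains how Lassalle's coefficients depend on $n$, and extends this dependence to any number of rows.

Secondly, when $\la$ and $\nu$ are regular and $\mu$ is arbitrary, we settle the question of factorization (Theorem 2). The coefficients $C^{r\nu}_{r\la,r\mu}$, $r\ge1$, are products of factors $(1-q^at^b)^{\pm1}$ with $a,b\ge0$ if and only if the corresponding multiplicities are all one, and we give the product. A product formula also holds with distinct parameters for short and long roots.

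We do not obtain a formula for all coefficients. In particular, triples of multiplicity one with at most one regular weight may be interior to the Horn cone and escape both theorems. Lassalle's formula for $C_2$ is of this kind.

For $t=q$, reduction rules on faces are due to King, Tollu and Toumazet~\cite{KTT} in type $A$ and to Roth~\cite{Ro} in general. An analogue for Jack polynomials has been proposed by Mickler~\cite{Mi}. Our proof follows the pattern of the proofs of ``quantization commutes with reduction'' by Paradan~\cite{P} and Szenes and Vergne~\cite{SV}, and uses Langlands' lemma as in~\cite{LR}. No line bundle is available whose sections would give Macdonald polynomials. Instead we use Chalykh's Weyl formula~\cite{C}, and show that its rank one relations suffice to carry out the wall-crossing.

Sections 2 and 3 fix notation and describe the faces of the Horn cone. The reduction formula is stated in Section 4, and the product formula is derived from it in Section 5. Sections 6 and 7 prepare the proof of the reduction formula, which occupies Section 8. Section 9 treats distinct parameters, and Section 10 returns to type $C_n$.

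\section{Macdonald polynomials}

Let $R$ be a reduced root system, possibly reducible, spanning a Euclidean space $V$. We denote by $R^+$ its positive roots, by $S$ its simple roots, by $\om_\al$ ($\al\in S$) its fundamental weights and by $\rho$ their sum. Let $W$ be the Weyl group, $w_0$ its longest element, and $P\supset Q$ the weight and root lattices. We take the scalar product rational on $P$, and put $\nu^*=-w_0\nu$. Let $G$ be the simply connected complex group with root system $R$.

With $(u;q)_\infty=\prod_{j\ge0}(1-uq^j)$ and $(u;q)_a=(u;q)_\infty/(uq^a;q)_\infty$, put
\[\Delta=\prod_{\al\in R}\frac{(e^\al;q)_\infty}{(te^\al;q)_\infty}.\]
The polynomials $P_\la$ are $W$-invariant, unitriangular with respect to orbit sums, and orthogonal for $\Delta$. We write $[f]_1$ for the constant term of $f$.

From now on $\la=(\la_1,\la_2,\la_3)$ is a \textit{triple} of dominant weights, and we study
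\[N(\la)=\frac1{\#W}\,[P_{\la_1}P_{\la_2}P_{\la_3}\Delta]_1 .\]
The coefficient of $P_\nu$ in $P_{\la_1}P_{\la_2}$ is $N(\la_1,\la_2,\nu^*)/N(\nu,0,\nu^*)$. The ratio $N(\la)/N(0)$ is rational in $q,t$. Moreover $N(\la)$ is a power series in $q,t$ with constant term
\[m(\la)=\dim\,(V_{\la_1}\otimes V_{\la_2}\otimes V_{\la_3})^G,\]
where $V_\mu$ is the irreducible module of highest weight $\mu$.

For $\theta\in V^3$ and $w\in W^3$ we put $w\theta=(w_1\theta_1,w_2\theta_2,w_3\theta_3)$ and $|\theta|=\theta_1+\theta_2+\theta_3$. We also put $\br=(\rho,\rho,\rho)$.

A subset $J\subset S$ spans a subspace $V_J$ and a root system $R_J$. Let $p_J$ and $z_J$ be the orthogonal projections on $V_J$ and $V_J^\perp$, and $G_J$ the Levi subgroup of $G$. Objects relative to the root system $R_J\subset V_J$ carry the index $J$, for instance $W_J$ or $N_J$. We set
\[U_J=R^+\setminus R_J,\qquad \tau_J=\sum_{\al\in S\setminus J}\om_\al .\]

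We shall mostly take $0<q<1$ and $t=q^k$, with $k$ a positive integer. These values determine any rational function of $q,t$. We put $g(x)=(q^{x+1};q)_{k-1}$, so that for $a,l\in\mathbb N$
\begin{equation}\label{gratio}
\frac{g(a+lk)}{g(lk)}=\frac{(t^{l+1};q)_a}{(qt^l;q)_a}.
\end{equation}

Let us recall the Pieri formula of type $A_{n-1}$. Let $\mu,\nu\in\mathbb Z^n$ be dominant, with $r=\sum_i(\nu_i-\mu_i)\ge0$. Then $N(\mu,r\om_1,\nu^*)$ is zero unless $\mu$ and $\nu$ interlace, that is $\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\nu_n\ge\mu_n$. In that case, writing $x_i=\mu_i-ki$ and $y_i=\nu_i-ki$, it equals
\begin{equation}\label{pieri}
\Pi=\frac{\prod_{i\le j}g(y_i-x_j)\ \prod_{i<j}g(x_i-y_j-k)}
{g(0)^{n-1}\,g(r)\,\prod_{i<j}g(x_i-x_j-k)\,g(y_i-y_j-k)}.
\end{equation}
This combines (6.24) and (9.5) of~\cite[Chapter VI]{Ma1}.

\section{The Horn cone}

Let $K\subset G$ be a maximal compact subgroup, and identify $V$ with a Cartan subspace of $i\,\mathrm{Lie}(K)$. A \textit{solution} for a dominant triple $\theta\in V^3$ is a triple of elements $A_i$ of the adjoint orbits $K\theta_i$ with $A_1+A_2+A_3=0$. The dominant triples having a solution form the \textit{Horn cone} $H$. It is a closed convex polyhedral cone with nonempty interior. A triple of dominant weights $\la$ lies in $H$ if and only if $m(r\la)\ne0$ for some $r\ge1$. We refer to~\cite{Ku} for these facts.

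Let $\cW_J$ be the set of $w\in W^3$ such that $w_i^{-1}\al>0$ for all $i$ and all $\al\in J$. It is a set of representatives of $W_J^3\backslash W^3$. If $\theta$ is dominant and $w\in\cW_J$, then $p_Jw\theta$ is dominant for $R_J$. With $K_J=K\cap G_J$, it lies in $H_J$ exactly when there exist
\begin{equation}\label{levisol}
A_i\in K_J\,w_i\theta_i\qquad\text{with}\qquad A_1+A_2+A_3=z_J|w\theta| .
\end{equation}

We divide $U_J$ into \textit{classes} $\chi$, formed by roots having the same projection $\bar\chi$ on $V_J^\perp$. For $w\in\cW_J$ let
\[n_\chi(w)=\sum_{i=1}^3\#\{\al\in\chi:\ w_i^{-1}\al<0\}.\]
Since $\rho-w_i\rho$ is the sum of the positive roots $\al$ with $w_i^{-1}\al<0$, we have
\begin{equation}\label{shift}
z_J(|w\br|-\rho)=\sum_\chi\big(\#\chi-n_\chi(w)\big)\,\bar\chi .
\end{equation}
We call $(J,w)$ \textit{balanced} if $n_\chi(w)=\#\chi$ for every class.

We call $(J,w)$ a \textit{face} if it is balanced and if there exist strictly dominant triples $\theta$ with
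\[|w\theta|\in V_J,\qquad p_Jw\theta\in H_J .\]
The closure of the set of these triples is denoted $H(J,w)$.

The name is justified by results of Belkale and Kumar~\cite{BK} and Ressayre~\cite{Re}. The cones $H(J,w)$ are exactly the regular faces of $H$, that is the faces containing a strictly dominant triple, and $H(J,w)=\{\theta\in H:|w\theta|\in V_J\}$. Moreover a balanced pair is a face if and only if, on the flag variety of $G$ of type $J$, the Schubert classes indexed by the $w_i^{-1}$, of codimensions $\ell(w_i)$, multiply to the class of a point. Our proofs use this description only in Section 10.

\section{A reduction formula}

For $w\in\cW_J$ and $\Lambda_i=\la_i+k\rho$, define a triple of dominant weights of $R_J$ by
\[w\cdot\la=\big(p_J(w_i\Lambda_i-k\rho)\big)_{i=1,2,3},\]
and put
\[\Gamma_w(\la)=\prod_{i=1}^3\ \prod_{\begin{subarray}{c}\al\in R^+\\ w_i\al<0\end{subarray}}
\frac{g(\langle\Lambda_i,\al^\lor\rangle)}{g(\langle\Lambda_i,\al^\lor\rangle-k)} .\]

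\begin{theo}
Let $t=q^k$ with $k\ge1$, and let $(J,w)$ be a face. For any triple of dominant weights $\la\in H(J,w)$ we have
\begin{equation}\label{red}
N(\la)=\Gamma_w(\la)\,N_J(w\cdot\la).
\end{equation}
\end{theo}

The proof is given in Section 8. The weights $\la_i$ may be singular. The case $J=\emptyset$ needs no further computation.

\begin{coro}
Suppose that the three sets $\{\al\in R^+:w_i^{-1}\al<0\}$ form a partition of $R^+$. If $\la$ is strictly dominant and $w_1\la_1+w_2\la_2+w_3\la_3=0$, then $N(\la)=\Gamma_w(\la)$.
\end{coro}

These triples are the cohomological components of Dimitrov and Roth~\cite{DR}. For $J=\emptyset$ and $w=(1,1,w_0)$ the face contains $(\nu,0,\nu^*)$, and Theorem 1 gives
\begin{equation}\label{norm}
N(\nu,0,\nu^*)=\prod_{\al\in R^+}\frac{g(\langle\nu+k\rho,\al^\lor\rangle)}{g(\langle\nu+k\rho,\al^\lor\rangle-k)}.
\end{equation}
This is the norm formula conjectured by Macdonald and proved by Cherednik~\cite{Ch}.

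\section{A product formula}

\begin{theo}
Let $\la_1,\la_3$ be strictly dominant and $\la_2$ dominant. Suppose that $m(r\la)=1$ for all $r\ge1$. Then $\la$ lies on a face $H(J,w)$ with the following properties.
\begin{itemize}
\item[(i)] Every component $C$ of $R_J$ is of type $A$. Its nodes can be numbered so that, for all $k$, the second weight of $w\cdot\la$ restricts on $C$ to a multiple of $\om_1$.
\item[(ii)] If $\Pi_C$ is the product \eqref{pieri} for the restriction of $w\cdot\la$ to $C$, then for $t=q^k$
\begin{equation}\label{prod}
N(\la)=\Gamma_w(\la)\,\prod_C\Pi_C .
\end{equation}
\item[(iii)] Each factor of \eqref{prod} has the form $g(a+lk)^{\pm1}$, with $a,l\in\mathbb N$ independent of $k$. For arbitrary $q,t$, the ratio $N(\la)/N(0)$ is obtained by replacing each $g(a+lk)$ by $(t^{l+1};q)_a/(qt^l;q)_a$.
\end{itemize}
Conversely, if for all $r\ge1$ the ratio $N(r\la)/N(0)$ is a product of factors $(1-q^at^b)^{\pm1}$ with $(a,b)\in\mathbb N^2\setminus\{0\}$, then $m(r\la)=1$ for all $r\ge1$.
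\end{theo}

Dividing by \eqref{norm} gives the same statement for the coefficients $C^\nu_{\la\mu}$ of the introduction.

\begin{proof}
The converse follows by setting $q=t=0$.

Let $X=K\la_1\times K\la_2\times K\la_3$, viewed as a product of flag varieties polarized by $\la$. By hypothesis its geometric invariant theory quotient by $G$ is a point. Let $x=(A_1,A_2,A_3)$ be a solution. By the Kempf--Ness theorem~\cite[Chapter 8]{MFK}, the orbit of $x$ is closed in the semistable locus, and its stabilizer is the complexification of its stabilizer in $K$. Since $A_1$ is regular, the identity component $T_0$ of this stabilizer is a torus.

By Luna's slice theorem~\cite{Lu}, the normal space $Y=T_xX/\mathfrak g\,x$ carries no nonconstant $T_0$-invariant polynomial. Hence the real Lie algebra of $T_0$ contains an element $\tau$ on which all weights of $Y$ are negative. We choose $\tau$ with the same centralizer as $T_0$. After conjugating $x$ by $K$, we may assume that $\tau\in V$ is dominant, with centralizer $G_J$. The $A_i$ commute with $\tau$. Therefore the centre of $G_J$ fixes $x$, and $T_0$ is its identity component.

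We have $A_i\in K_Jw_i\la_i$ with $w_i\la_i$ dominant for $R_J$. We take $w_i$ of minimal length for the given value of $w_i\la_i$. Then for $\al\in R^+$,
\begin{equation}\label{minimal}
w_i^{-1}\al<0\iff\langle w_i\la_i,\al\rangle<0 .
\end{equation}
In particular $w\in\cW_J$. We also have $|w\la|\in V_J$ and $p_Jw\la\in H_J$.

We now compare weights in the isomorphism of $T_0$-modules
\[T_xX\simeq\mathfrak g/\mathrm{Lie}(T_0)\oplus Y.\]
By \eqref{minimal}, the weight $\bar\chi$ has multiplicity $n_\chi(w)$ on the left. It does not occur in $Y$, so $(J,w)$ is balanced.

The weight zero does not occur in $Y$ either. Thus the derived group $G_J'$, which acts at $x$ with finite stabilizer, has the same dimension as $\prod_iK_Jw_i\la_i$. The first and third factors are full flag varieties. It follows that for each simple factor of $G_J'$, the dimension of the second flag variety is at least the rank, and then that equality holds for each factor. A flag variety of a simple group has dimension equal to the rank only in type $A$, for the first or last node. So every component $C$ is of type $A$, and can be numbered so that $w_2\la_2$ restricts to a multiple of $\om_1$.

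Let $\al\in J$ be orthogonal to $w_2\la_2$. By \eqref{minimal}, $w_2$ maps the positive roots orthogonal to $\la_2$ onto those orthogonal to $w_2\la_2$. Hence $w_2^{-1}\al$ is simple, and $\langle w_2\rho-\rho,\al^\lor\rangle=0$. This proves (i).

Since the stabilizer of $x$ in $G_J'$ is finite, the map $(A_i)\mapsto\sum A_i$ on $\prod_iK_Jw_i\la_i$ is a submersion at $x$ onto the Hermitian part of $\mathrm{Lie}(G_J')$. Therefore $p_Jw\theta\in H_J$ for all dominant $\theta$ near $\la$. For small $\ep>0$ the triple
\[\theta=(\la_1-\ep\,w_1^{-1}z_Jw_2\rho,\ \la_2+\ep\rho,\ \la_3)\]
is strictly dominant and satisfies $|w\theta|\in V_J$. So $(J,w)$ is a face, and $\la\in H(J,w)$.

Write $w\cdot\la=p_Jw\la+k\sigma$, with $\sigma=p_J(w\br-\br)$. The sums $|p_Jw\la|$ and $|\sigma|$ lie in the root lattice of $R_J$, because $|\la|\in Q$ and because of \eqref{shift}. On each component the triple $p_Jw\la$ interlaces, since it lies in $H_J$. So does $\sigma$, since Theorem 1 applied to the zero triple gives $N_J(k\sigma)\neq0$. Thus $w\cdot\la$ interlaces, and (ii) follows from \eqref{red} and \eqref{pieri}.

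The same interlacing shows that all the arguments of $g$ are $a+lk$ with $a,l\in\mathbb N$, where $a$ is linear in $\la$. The formula for $N(0)$ is obtained by replacing each $a$ by zero. By \eqref{gratio}, statement (iii) holds for all $t=q^k$, hence identically.
\end{proof}

\section{Baker--Akhiezer functions}

In this section $t=q^k$. We view $e^\mu$ as the function $x\mapsto q^{\langle\mu,x\rangle}$ on $V\otimes\mathbb C$, and put
\[c(\Lambda)=\prod_{\al\in R^+}\prod_{j=1}^{k-1}\big(q^{(j-\langle\Lambda,\al^\lor\rangle)/2}-q^{(\langle\Lambda,\al^\lor\rangle-j)/2}\big),\qquad
D=e^{(2k-1)\rho}\prod_{\al\in R^+}\prod_{-k<j<k}(1-q^je^{-\al}).\]
We have $wD=\det(w)D$. We use the following results of Chalykh~\cite[Sections 3--5]{C}; see also~\cite[Section 3]{CE}. There is a function
\[\psi(\Lambda)=e^\Lambda\sum_\nu\psi_\nu(\Lambda)\,e^\nu\qquad(\Lambda\in V),\]
where $\nu$ runs over the points of $(k-1)\rho+Q$ in the convex hull of $W(k-1)\rho$ and the $\psi_\nu$ are exponential polynomials, with these properties.
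\begin{itemize}
\item[(a)] For $\al\in R$ and $0<j<k$, it takes the same value at $x+\frac j2\al^\lor$ and $x-\frac j2\al^\lor$ whenever $q^{\langle\al,x\rangle}=1$.
\item[(b)] For generic $\Lambda$, property (a) determines a function of this form up to a scalar. The normalization is $\psi_{(k-1)\rho}(\Lambda)=c(\Lambda)$.
\item[(c)] We have $w\psi(\Lambda)=\psi(w\Lambda)$ for $w\in W$.
\item[(d)] For a dominant weight $\mu$ and $\Lambda=\mu+k\rho$,
\[P_\mu=\sum_{w\in W}\Phi_w(\mu),\qquad\text{where}\quad\Phi_w(\mu)=\frac{\det(w)\,\psi(w\Lambda)}{c(\Lambda)\,D}.\]
\end{itemize}
We expand $\Phi_w(\mu)$ in powers of the $e^{-\al}$, $\al\in R^+$. Its exponents lie in $w\Lambda-k\rho-\mathbb NS$.

Let $M$ be the vector space with generators $[w]$, $w\in W^3$, and the following relations. For each simple reflection $s$ and each $w$,
\begin{equation}\label{rel}
\sum_{u,v\in\{1,s\}}[w_1,uw_2,vw_3]=\sum_{u,v\in\{1,s\}}[sw_1,uw_2,vw_3],
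\end{equation}
and likewise after any permutation of the three entries. For $w\in\cW_J$, the rule $[u]\mapsto[uw]$ defines a linear map $\iota_w:M_J\to M$.

We claim that
\[\cF_\la([w])=[\Phi_{w_1}(\la_1)\,\Phi_{w_2}(\la_2)\,\Phi_{w_3}(\la_3)\,\Delta]_1\]
defines a linear form on $M$. Let $s=s_\al$ and $D_\al=\prod_{-k<j<k}(1-q^je^{-\al})$. By (c) we have $s\Phi_w=\Phi_{sw}$. By (a), $\psi(w\Lambda)-s\psi(w\Lambda)$ is divisible by $D_\al$, and so is $\Delta$. Hence the denominator of
\[h=\Phi_{w_1}\,(\Phi_{w_2}+\Phi_{sw_2})(\Phi_{w_3}+\Phi_{sw_3})\,\Delta\]
involves only the positive roots other than $\al$. Since $s$ permutes these roots, it commutes with the expansion of $h$. Thus $[h]_1=[sh]_1$, which is \eqref{rel}. By (d) we have
\begin{equation}\label{NF}
N(\la)=\cF_\la\Big(\frac1{\#W}\sum_{w\in W^3}[w]\Big).
\end{equation}

We need two further properties of $\cF_\la$. Call $\langle\mu,\tau_J\rangle$ the \textit{degree} of $e^\mu$. For $w\in\cW_J$ and $u\in W_J^3$, the series defining $\cF_\la([uw])$ has degree at most
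\begin{equation}\label{deg}
d_J(w,\la)=\langle\,|w\la|+k(|w\br|-\rho),\,\tau_J\rangle .
\end{equation}
Therefore
\begin{equation}\label{vanish}
\cF_\la\circ\iota_w=0\qquad\text{if }d_J(w,\la)<0 .
\end{equation}
Secondly,
\begin{equation}\label{top}
\cF_\la\circ\iota_w=\Gamma_w(\la)\,\cF^J_{w\cdot\la}\qquad\text{if $(J,w)$ is balanced and }|w\la|\in V_J .
\end{equation}

To prove \eqref{top}, note that $d_J(w,\la)=0$ by \eqref{shift}, so only the part of top degree of each factor contributes. The top part of $\psi(\Lambda)$ satisfies (a) for the roots of $R_J$. By (b) it equals $(c/c_J)(\Lambda)\,\psi_J(p_J\Lambda)$, times a monomial with exponent in $V_J^\perp$. This holds for generic $\Lambda$, hence for all $\Lambda$. Since $c/c_J$ is $W_J$-invariant, the top part of $\Phi_{u_iw_i}(\la_i)$ is such a monomial times $\Phi^J_{u_i}((w\cdot\la)_i)$ times
\[\det(w_i)\frac{c(w_i\Lambda_i)}{c(\Lambda_i)}=\prod_{\begin{subarray}{c}\al\in R^+\\ w_i\al<0\end{subarray}}(-1)^kq^{-\binom k2}\,
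\frac{g(\langle\Lambda_i,\al^\lor\rangle)}{g(\langle\Lambda_i,\al^\lor\rangle-k)}.\]
The top part of $\Delta$ is $\Delta_J\prod_{\al\in U_J}(-1)^kq^{\binom k2}e^{k\al}$. The exponents in $V_J^\perp$ add up to $z_J(|w\la|+k(|w\br|-\rho))=0$. The signs and powers of $q$ cancel because $\sum_i\ell(w_i)=\#U_J$. This gives \eqref{top}.

\section{Wall-crossing}

For $v\in V$ put
\[\kappa(v)=\sum_I\frac{(-1)^{\#(S\setminus I)}}{\#W_I},\]
summed over the subsets $I\subset S$ such that $\langle v,\om_\al\rangle<0$ for all $\al\in S\setminus I$. For $\theta\in V^3$ define
\[E(\theta)=\sum_{w\in W^3}\kappa(|w\theta|)\,[w]\ \in M .\]
This element plays the role of the semistable locus. It is locally constant outside the hyperplanes $\langle|w\theta|,\om_\al\rangle=0$, which we call \textit{walls}.

\begin{theo}
Consider strictly dominant triples only.
\begin{itemize}
\item[(i)] If $\theta$ lies on no wall and $\theta\notin H$, then $E(\theta)=0$.
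\item[(ii)] Let $\theta^0$ lie on exactly one wall. Then $E$ has the same value on both sides of $\theta^0$, unless $\theta^0$ has a solution fixed by a circle in $K$.
\end{itemize}
\end{theo}

\begin{proof}
We argue by induction on the rank. There is nothing to prove in rank zero.

For (ii), consider the pairs $(\al,w)$ defining the wall, with $J=S\setminus\{\al\}$ and $w\in\cW_J$. For such a pair and $u\in W_J^3$ we have $|uw\theta^0|\in V_J$. Its scalar products with the $\om_\beta$, $\beta\in J$, are nonzero, and equal its scalar products with the fundamental weights of $R_J$. The terms of $\kappa(|uw\theta|)$ that jump are those with $I\subset J$. Hence the jump of $E$ is a sum of terms $\pm\iota_wE_J(p_Jw\theta^0)$, where $p_Jw\theta^0$ lies on no wall of $R_J$. By (i) for $R_J$, such a term vanishes unless $p_Jw\theta^0\in H_J$. In that case \eqref{levisol} is a solution for $\theta^0$, fixed by the centre of $K_J$.

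For (i), choose a linear form $f=\sum_if_i(\theta_i)$ which is nonnegative on $H$ and negative at $\theta$. By (ii), $E$ takes a single value outside the walls on the convex open set of strictly dominant triples where $f<0$. By symmetry we may assume $f_1(\theta_1)<0$. Perturbing $\theta_1$, we may also assume $\langle w_1\theta_1,\om_\al\rangle\ne0$ for all $w_1$ and $\al$. For large $r$ the triple $(r\theta_1,\theta_2,\theta_3)$ lies in this convex set, and
\[E(r\theta_1,\theta_2,\theta_3)=\sum_{w_1\in W}\kappa(w_1\theta_1)\sum_{w_2,w_3\in W}[w_1,w_2,w_3].\]
By \eqref{rel} the inner sum does not depend on $w_1$. Finally $\sum_{w_1}\kappa(w_1\theta_1)$ is the alternating count of the simplices of the Coxeter complex, including the empty one, whose vertices all lie in the open hemisphere $\langle\theta_1,\cdot\rangle<0$. These simplices form a deformation retract of the hemisphere, so the count is zero.
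\end{proof}

Let $\theta$ be strictly dominant and $w\in\cW_J$. We say that $(J,w)$ is \textit{attached} to $\theta$ if
\begin{equation}\label{att}
p_Jw\theta\in H_J\qquad\text{and}\qquad\langle z_J|w\theta|,\al\rangle<0\quad\text{for all }\al\in S\setminus J.
\end{equation}

Let $\fu$ be the sum of the root spaces of $U_J$. For $x=(A_i)\in\prod_iK_Jw_i\theta_i$, let $\fu_i(x)\subset\fu$ be the sum of the eigenspaces of $\mathrm{ad}\,A_i$ with positive eigenvalue. Consider the natural map
\[\varphi_x:\ \fu\longrightarrow\fu/\fu_1(x)\oplus\fu/\fu_2(x)\oplus\fu/\fu_3(x).\]

\begin{lem}
Let $(J,w)$ be attached to $\theta$. Then $\varphi_x$ is injective when $x$ satisfies \eqref{levisol}, and $n_\chi(w)\ge\#\chi$ for all $\chi$. Among the pairs attached to $\theta$, exactly one is balanced.
\end{lem}

\begin{proof}
The map $\varphi_x$ commutes with the centre of $G_J$. If it is not injective, its kernel contains a vector $e\ne0$ in the span of a single class $\chi$. Use a $K$-invariant Hermitian form, for which the $\mathrm{ad}\,A_i$ are self-adjoint. Then
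\[0\le\sum_i([A_i,e],e)=\langle z_J|w\theta|,\bar\chi\rangle\,(e,e)<0,\]
a contradiction. Comparing dimensions class by class gives $n_\chi(w)\ge\#\chi$.

For the last statement we use Kirwan's stratification of $\prod_iK\theta_i$ by the function $\|A_1+A_2+A_3\|^2$. A triple is critical when its sum commutes with each $A_i$. Conjugating this sum into the antidominant chamber, we see that the critical set is a disjoint union of closed subsets, namely the $K$-saturations of the sets \eqref{levisol} for the pairs attached to $\theta$. By~\cite[Sections 4--6]{Ki}, the points which flow to one of these subsets form a locally closed complex submanifold, of codimension $\sum_\chi(n_\chi(w)-\#\chi)$. As $\prod_iK\theta_i$ is a connected complex manifold, exactly one of these submanifolds has codimension zero.
\end{proof}

We call a strictly dominant triple $\theta$ \textit{generic} if $p_Jw\theta$ lies on no wall of $R_J$, for any $J$ and any $w\in\cW_J$.

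\begin{theo}
There is $\ep>0$, depending only on $R$, with the following property. Let $\theta$ be generic, and $(J,w)$ the balanced pair attached to it. For any triple of dominant weights $\la$ within distance $\ep$ of $\theta$,
\[N(\la)=\cF_\la\big(\iota_wE_J(p_Jw\theta)\big).\]
\end{theo}

\begin{proof}
For $v\in V$ and $I\subset S$, Langlands' combinatorial lemma~\cite[Section 8]{A} states that
\[\sum_J(-1)^{\#(J\setminus I)}=\delta_{I,S}.\]
Here the sum is over the $J\supset I$ such that $\langle z_Jv,\al\rangle<0$ for $\al\in S\setminus J$, and $\langle v,p_J\om_\al\rangle<0$ for $\al\in J\setminus I$. Divide by $\#W_I$, sum over $I$, and take $v=|w'\theta|$ for each $w'\in W^3$. We obtain
\begin{equation}\label{HN}
\frac1{\#W}\sum_{w'\in W^3}[w']=\sum_{(I,u)}\iota_uE_I(p_Iu\theta),
\end{equation}
summed over the pairs $(I,u)$, $u\in\cW_I$, which satisfy the second condition of \eqref{att}. By Theorem 3(i), only the pairs attached to $\theta$ contribute.

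Let $(I,u)$ be attached to $\theta$ and not balanced. Then $I\neq S$, and \eqref{att} gives $\langle|u\theta|,\tau_I\rangle<0$. Since $\langle P,\tau_I\rangle$ is discrete, this implies $\langle|u\la|,\tau_I\rangle\le0$ if $\ep$ is small enough. By \eqref{shift} and the Lemma, $\langle|u\br|-\rho,\tau_I\rangle<0$. Hence $d_I(u,\la)<0$, and $\cF_\la$ kills this term by \eqref{vanish}. The theorem now follows from \eqref{NF} and the Lemma.
\end{proof}

\section{Proof of Theorem 1}

As before put $\sigma=p_J(w\br-\br)$. It is a dominant triple for $R_J$, and $w\cdot\la=p_Jw\la+k\sigma$.

\textit{First step.} The map $\theta\mapsto p_Jw\theta$ sends the subspace $\{|w\theta|\in V_J\}$ onto $V_J^3$, and $H_J$ is convex with nonempty interior. So, arbitrarily near $\la$, this subspace contains strictly dominant triples $\theta$ such that $p_Jw\theta$ is interior to $H_J$. Subtracting from $\theta_1$ a small positive multiple of $w_1^{-1}\tau_J$, we get a triple to which $(J,w)$ is attached, and this remains true in a neighbourhood.

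In this neighbourhood we choose $\theta$ rational and generic, and put $\eta=p_Jw\theta$. Avoiding finitely many further hyperplanes, we may assume that $\eta+k\sigma$ is generic for $R_J$, and that the half-line $\eta+r\sigma$, $r\ge0$, meets the walls of $R_J$ one at a time. By Theorem 4 and \eqref{top},
\begin{equation}\label{first}
N(\la)=\Gamma_w(\la)\,\cF^J_{w\cdot\la}\big(E_J(\eta)\big).
\end{equation}
If $J=\emptyset$ this is the result. Otherwise it remains to move $\eta$ close to $w\cdot\la$.

\textit{Second step.} We show that, for rational $r\ge0$, the triple $\eta+r\sigma$ lies in $H_J$ and has no solution fixed by a circle of $K\cap G_J'$.

Let $X=(G_J/B_J)^3$, with $B_J$ the standard Borel subgroup of $G_J$. A strictly dominant rational triple $\xi\in V_J^3$ defines an ample class on $X$, and loci $X^s(\xi)\subset X^{ss}(\xi)$ of stable and semistable points for $G_J'$. By the Kempf--Ness theorem, the closed orbits of $X^{ss}(\xi)$ are those containing a solution for $\xi$. Thus $X^s(\xi)=X^{ss}(\xi)$ exactly when no solution is fixed by a circle. A solution fixed by a circle is conjugate into a proper Levi subalgebra, which puts $\xi$ on a wall. Since $\eta\in H_J$ lies on no wall, we have $X^s(\eta)=X^{ss}(\eta)\neq\emptyset$.

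Identify $X$ with $\prod_iK_Jw_i\theta_i$. The spaces $\fu/\fu_i(x)$ form $G_J$-equivariant algebraic vector bundles on $X$. Since $(J,w)$ is balanced, the source and target of $\varphi_x$ have the same dimension. At the base point, the determinant of $\fu/\fu_i(x)$ has weight $\rho-w_i\rho$. Hence $\det\varphi_x$ is a $G_J'$-invariant section of the line bundle of class $\sigma$. This is the determinant studied in~\cite{BK,BKR}.

Each orbit in $X^s(\eta)$ contains a triple \eqref{levisol}. So by the Lemma, $\det\varphi_x$ does not vanish on $X^s(\eta)$. The Hilbert--Mumford criterion is linear in the polarization, and gives
\[X^s(\eta)\subset X^s(\eta+r\sigma).\]
The quotient of $X^s(\eta)$ is projective. Its image in the quotient of $X^{ss}(\eta+r\sigma)$ is therefore open and closed. The latter quotient is irreducible, so the image is everything. Hence every semistable point for $\eta+r\sigma$ is stable, which is our assertion.

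\textit{Third step.} The half-line meets the walls at rational values of $r$. By the second step and Theorem 3(ii),
\begin{equation}\label{ray}
E_J(\eta)=E_J(\eta+r\sigma)
\end{equation}
whenever $\eta+r\sigma$ lies on no wall. The triple $\eta+k\sigma$ is generic and lies in $H_J$, so the balanced pair attached to it, for the root system $R_J$, is $(J,1)$. It is close to $w\cdot\la$. Theorem 4 for $R_J$ gives
\[N_J(w\cdot\la)=\cF^J_{w\cdot\la}\big(E_J(\eta+k\sigma)\big).\]
Together with \eqref{first} and \eqref{ray}, this proves Theorem 1.\qed

\section{Distinct parameters}

Now let $R$ be irreducible with two root lengths, and replace $t$ in $\Delta$ by $t_\al=t'$ for short roots and $t_\al=t''$ for long roots. Write $t_\al=q^{k_\al}$, where $k_\al$ takes two positive integer values $k',k''$. In the definitions of $w\cdot\la$ and $\Gamma_w$ we replace $k\rho$ by $\rho_k=\frac12\sum_{\al\in R^+}k_\al\al$. In each factor relative to a root $\al$, or to a component of type $A$, we replace $k$ by the corresponding $k_\al$.

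\begin{theo}
Let $\la\in H(J,w)$. Formula \eqref{red} holds whenever $k',k''$ are large enough and $k'/k''$ is close enough to $1$. Under the hypotheses of Theorem 2, formula \eqref{prod} holds for the same $k',k''$. For arbitrary $q,t',t''$, the ratio $N(\la)/N(0)$ is then obtained from \eqref{prod} by replacing each factor $g(a+l'k'+l''k'')$ by
\[\frac{(t_\al u;q)_a}{(qu;q)_a},\qquad u=t'^{\,l'}t''^{\,l''}.\]
\end{theo}

\begin{proof}
Chalykh's results hold for distinct $k_\al$, while $M$, Theorem 3, the Lemma and \eqref{ray} do not involve $k$. In \eqref{deg}, the vector $k(|w\br|-\rho)$ becomes
\[\delta_k(w)=\sum_iw_i\rho_k-\rho_k,\]
which is linear in $(k',k'')$. The strict inequalities used for Theorem 4 persist when $k'/k''$ is close to $1$. So Theorem 4 remains true, and with $\theta,\eta$ as in Section 8 we have $N(\la)=\cF_\la(\iota_wE_J(\eta))$.

The same equality holds for the zero triple, and $N(0)\ne0$. By the location of the exponents of the $\Phi_w$, this forces $\langle\delta_k(w),\om_\al\rangle\ge0$ for $\al\in S\setminus J$. These linear forms vanish for $k'=k''$ and are nonnegative on both sides of this line. Hence they are zero, that is $\delta_k(w)\in V_J$.

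The proof of \eqref{top} then applies, and gives \eqref{first} with the extra factor
\[\big((-1)^{k'-k''}q^{\binom{k'}2-\binom{k''}2}\big)^d .\]
Here $d$ is the number of short roots in $U_J$, minus the number of short inversions of $w_1,w_2,w_3$.

Next fix a large $r$ with $\eta+r\sigma$ generic, and apply \eqref{HN} to this triple in $R_J$. Each contributing pair $(I,u)$ with $I\neq J$ is unbalanced, and satisfies $\langle|u\sigma|,\tau_I\rangle\le0$ because $r$ is large (here $\tau_I$ is taken in $R_J$). Thus $d_I(u,w\cdot\la)$ is a constant plus a linear form in $(k',k'')$ which is negative at $(1,1)$. It is negative for large $k',k''$ with ratio close to $1$. By \eqref{vanish} and \eqref{ray} we get $\cF^J_{w\cdot\la}(E_J(\eta))=N_J(w\cdot\la)$.

We have proved \eqref{red} up to the extra factor. Apply it to the zero triple. Both $N(0)$ and $\Gamma_w(0)$ are power series in $q$ with constant term $1$, and $N_J(w\cdot0)$ is a power series in $q$. So the exponent of $q$ in the extra factor is nonpositive, for either sign of $k'-k''$. Hence $d=0$.

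Finally the proof of Theorem 2 applies. The second weight of $w\cdot\la$ still restricts to multiples of $\om_1$, and $w\cdot0$ interlaces because $N_J(w\cdot0)\neq0$. The admissible values $(q^{k'},q^{k''})$ determine a rational function of $q,t',t''$, which gives the last statement.
\end{proof}

\section{The root system $C_n$}

We return to $t=q^k$ and take $R=C_n$, with dominant weights written as partitions. As in~\cite{L} we put $Q_\mu=b_\mu P_\mu$, where $b_\mu$ is the normalization factor of type $A$~\cite[(6.19), Chapter VI]{Ma1}. Write
\[Q_\mu\,Q_\nu=\sum_\pi c^{\,\pi}_{\mu,\nu}(n)\,Q_\pi .\]
Let $\mu+k^a$ denote the partition obtained by adding $k$ to the first $a$ parts of $\mu$.

\begin{theo}
Let $\mu,\nu,\pi$ have at most $a$, $b$ and $a+b$ parts respectively, with $a+b<n$ and $(\mu,\nu,\pi)\in H$. Then
\[c^{\,\pi}_{\mu,\nu}(n)=c^{\,\pi+k^{a+b}}_{\mu+k^a,\ \nu+k^b}(n-1).\]
\end{theo}

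\begin{proof}
Take $R_J=C_{n-1}$, acting on the last $n-1$ coordinates. Let $w_1$ and $w_2$ move to the front the coordinates of index $a+1$ and $b+1$. Let $w_3$ move to the front the coordinate of index $a+b+1$ and change its sign. Their lengths are $a$, $b$ and $2n-1-a-b$, and only $w_3^{-1}$ inverts the long root of $U_J$. So $(J,w)$ is balanced. The flag variety is $\mathbb P^{2n-1}$, where the three Schubert classes multiply to a point. By Section 3, $(J,w)$ is a face. It contains $\la=(\mu,\nu,\pi)$, since $\mu_{a+1}+\nu_{b+1}-\pi_{a+b+1}=0$.

As $\rho=(n,\dots,1)$, we have $w\cdot\la=(\mu+k^a,\nu+k^b,\pi+k^{a+b})$. The contribution of $w_1$ to $\Gamma_w(\la)$ is
\[\prod_{i=1}^a\frac{g(\mu_i+k(a+1-i))}{g(\mu_i+k(a-i))}=\frac{b_{\mu+k^a}}{b_\mu},\]
and similarly for $w_2$. Multiply the contribution of $w_3$ by $b_{\pi+k^{a+b}}/b_\pi$. The result is the part of \eqref{norm} coming from the roots which involve the coordinate $a+b+1$. This is the squared norm of $P_\pi$ in rank $n$, divided by that of $P_{\pi+k^{a+b}}$ in rank $n-1$. Substituting in \eqref{red} gives the statement.
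\end{proof}

For $a=b=1$, Theorem 6 says that the coefficients of $Q_{(r)}Q_{(s)}$ are unchanged under $(r,s,n)\mapsto(r+k,s+k,n-1)$. This agrees with Lassalle's formula~\cite[Theorem 3]{L}, which involves $r,s,n$ only through $q^{r-s}$ and $q^{r+s}t^{2n}$. It derives that formula, on the Horn cone, from the case $n=2$.

The case $n=2$ suggests the next question. Which triples of stable multiplicity one, lying on no proper regular face, have factorized structure constants? By Section 5, those with two regular weights are the Pieri triples of type $A$. For the others the answer should depend on the parameters, and we do not know a uniform formula.

\end{document}
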